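# A linear structure-preserving scheme for Allen–Cahn type gradient flows with time steps independent of the interface width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many schemes for the Allen–Cahn equation satisfy the maximum bound principle (MBP) and an energy dissipation law for every time step size $\tau$. Their stabilization, however, slows down the interfaces, so that accuracy still requires $\tau$ to be small compared with the square of the interface width $\varepsilon$. We show that this restriction can be removed. We construct a one-step time discretization, consisting of two linear elliptic problems and an explicit change of variables, which preserves the MBP and dissipates the original energy for all $\tau$ and $\varepsilon$. As long as the limiting mean curvature flow is smooth, its $L^1$ error for well-prepared data is $O(\varepsilon+\tau)$, with no relation between $\varepsilon$ and $\tau$. Past singularities, with a regularization length depending only on $\tau$, the scheme converges to the level-set flow however $\varepsilon$ and $\tau$ tend to zero. If that flow does not fatten, the scheme converges to the Allen–Cahn solution uniformly in $\varepsilon\in(0,1]$ on every bounded time interval.

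## 1. Introduction

On the time scale on which its interfaces move, the Allen–Cahn equation [1] reads
$$
u_t=\Delta u+\varepsilon^{-2}f(u),\qquad t>0,\ x\in\Omega. \tag{1.1}
$$
Here $\Omega=\mathbb R^d/\mathbb Z^d$ with $d\ge2$, $\varepsilon\in(0,1]$ is the interface width, and $f=-F'$ for a potential $F$ with wells at $\pm\beta$. The equation is a gradient flow of
$$
E(u)=\int_\Omega e(u)\,dx,\qquad e(u)=\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon F(u). \tag{1.2}
$$
Its solutions obey the *energy dissipation law* $\frac{d}{dt}E(u)\le0$ and the *maximum bound principle* (MBP): the bound $|u|\le\beta$ persists if it holds initially. As $\varepsilon\to0$, their transition layers move by mean curvature [15, 18, 23], at a speed that does not depend on $\varepsilon$.

Much work has gone into schemes that retain both properties for every time step size $\tau$. First-order stabilized implicit-explicit (IMEX) and exponential time differencing (ETD) schemes do so [12, 31]. Ju, Li and Qiao [24] combined a generalized scalar auxiliary variable with exponential integrators and obtained a linear second-order scheme preserving the MBP and a modified energy law; see [22] for a recent development. The original energy law was then proved for ETD Runge–Kutta schemes of second and third order [19, 20], and related results appear in [9, 30]. The rescaled schemes of [29] preserve the MBP at any order and dissipate the original energy when $\tau\le C\varepsilon^2$. Many of these papers use the time variable $t/\varepsilon^2$, so their step size is our $\tau/\varepsilon^2$.

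Unconditional stability is sought in order to take large steps, but it does not make large steps accurate. Xu, Li, Wu and Bousquet [32] showed that convex splitting amounts to a fully implicit scheme with a delayed clock. The formal asymptotics of [10] predict that energy-stable methods need more steps than some standard ones. Dondl, Onwunta, Striet and Wojtowytsch [11] proved slow-motion bounds for convex splitting and identified $\varepsilon^2$ as its effective step size. Error estimates that are polynomial in $1/\varepsilon$ also tie $\tau$ to a power of $\varepsilon$ [17]. Thresholding moves interfaces correctly with large steps [4, 14], but its iterates have infinite energy (1.2). For the related Strang splitting, the known dissipation law concerns a modified energy [25, 27]. This leaves a basic question: can a linear scheme preserve the MBP and the original energy law unconditionally, and also be accurate with a step size that is independent of $\varepsilon$?

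We answer this question affirmatively for potentials satisfying
$$
F\in C^\infty[-\beta,\beta],\quad F>0\ \text{on }(-\beta,\beta),\quad F(\pm\beta)=F'(\pm\beta)=0,\quad F''(\pm\beta)>0. \tag{1.3}
$$
This class contains the quartic potential and, up to an additive constant, the Flory–Huggins potential. Our *relaxation–transport* (RT) scheme preserves both properties for all $\tau$ and $\varepsilon$, without a cut-off or an auxiliary variable (Theorem 3.1). It is of first order for fixed $\varepsilon$ (Theorem 4.1). For well-prepared data, and while the limiting interface is smooth, it satisfies
$$
\|u^n-u_\varepsilon(t_n)\|_{L^1}\le C(\varepsilon+\tau)
$$
with $C$ independent of $\varepsilon$ and $\tau$, where $u_\varepsilon$ solves (1.1) (Theorem 4.7). An error $O(\varepsilon)$ is thus reached in $O(\varepsilon^{-1})$ steps. By comparison, the first-order stabilized schemes need of the order of $\varepsilon^{-2}$ steps just to move an interface a fixed distance (Remark 3.1). We also prove convergence through singularities (Theorem 5.2), which is uniform in $\varepsilon\in(0,1]$ in the absence of fattening (Corollary 5.3). All results concern the discretization in time; space is kept continuous.

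The construction rests on the following observation. Under additive perturbations $u+q$, the second variation of $E$ is singular in $\varepsilon$, and so is the stabilization needed to control it. Under deformations $u\circ(\mathrm{id}-y)$, the second variation is bounded in terms of $E(u)$ alone. We therefore take a stabilized additive step, which advances time by at most $O(\varepsilon^2)$, and cover the remaining time by a stabilized deformation.

Several ingredients have precedents. Flow maps were used for phase-field models in the nonlinear Lagrangian schemes of [8, 26]. Moving a surface by a regularized first variation goes back to Brakke [5], and linearly implicit surface motion to Dziuk [13]. Our error analysis uses the relative energy of Fischer, Laux and Simon [18], and the passage through singularities adapts ideas of Ilmanen [23], Ambrosio and Soner [2], and Chen [6].

Section 2 collects notation and lemmas on deformations. Section 3 defines the scheme and proves the energy law and the MBP. Section 4 contains the error estimates, Section 5 treats singularities, and Section 6 closes with some remarks. Two technical lemmas are proved in the appendices.

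## 2. Deformations and some preliminaries

Integrals are over $\Omega$ unless indicated otherwise. We write $\|\cdot\|$ for the $L^2$ norm and $|\cdot|_j$ for the $C^j$ norm, and we put
$$
(a,b)_\varepsilon=\varepsilon\int ab,\qquad \|a\|_\varepsilon=\sqrt\varepsilon\,\|a\|,\qquad g(v)=\Delta v+\varepsilon^{-2}f(v).
$$
Let $\mathcal X=\{v\in H^1(\Omega):|v|\le\beta\}$ and $L=\max_{[-\beta,\beta]}|f'|$. For $v\in\mathcal X$, let $\nu=\nabla v/|\nabla v|$, with a fixed unit vector chosen where $\nabla v=0$. Define
$$
\sigma=\sqrt{2F},\qquad \psi(s)=\int_0^s\sigma,\qquad c_0=\psi(\beta)-\psi(-\beta).
$$
By (1.3), $\sigma$ is smooth on $[-\beta,\beta]$ and comparable to $\beta-|s|$. We have $|\nabla\psi(v)|\le e(v)$. Taylor's formula gives, for $u,v\in\mathcal X$,
$$
\|\psi(v)-\psi(u)\|_{L^1}\le\sqrt{2E(u)}\,\|v-u\|_\varepsilon+C\varepsilon^{-1}\|v-u\|_\varepsilon^2. \tag{2.1}
$$

Let $v\in\mathcal X$, $w\in\mathcal X\cap H^2$, $q=w-v$ and $0\le\zeta\in C^1(\Omega)$. From $F''\ge-L$ and an integration by parts,
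$$
\int\zeta\,(e(w)-e(v))\le-(g(w),\zeta q)_\varepsilon-(q,\nabla\zeta\cdot\nabla w)_\varepsilon+\int\zeta\Big(\frac L{2\varepsilon}q^2-\frac\varepsilon2|\nabla q|^2\Big). \tag{2.2}
$$
The stress tensor $\mathsf T(w)=e(w)I-\varepsilon\nabla w\otimes\nabla w$ satisfies $\operatorname{div}\mathsf T(w)=-\varepsilon g(w)\nabla w$. Hence, for every $C^1$ vector field $b$,
$$
\int\mathsf T(w):Db=(g(w),b\cdot\nabla w)_\varepsilon. \tag{2.3}
$$

For a vector field $y$ on $\Omega$, the deformation of $v$ by $y$ is $v^y(x)=v(x-y(x))$.

**Lemma 2.1.** *There is a constant $C_d$, depending only on $d$, with the following properties. If $|y|_2\le\frac14$, then $\mathrm{id}-y$ is a diffeomorphism of $\Omega$, and its inverse $\mathrm{id}+Y$ satisfies $|DY|\le\frac13$ and $|Y-y|_1\le C_d|y|_2^2$. For $v\in\mathcal X$ and $\zeta\in C^2(\Omega)$, we have $v^y\in\mathcal X$, $|\mathsf T(v)|\le C_d\,e(v)$, and*
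$$
\Big|\int\zeta\,(e(v^y)-e(v))-\int\mathsf T(v):D(\zeta y)-(y\cdot\nabla v,\nabla\zeta\cdot\nabla v)_\varepsilon\Big|\le C_d|\zeta|_2E(v)|y|_2^2. \tag{2.4}
$$

*Proof.* The contraction principle gives the inverse, with $Y(x)=y(x+Y(x))$ and $I+DY(x)=(I-Dy(x+Y(x)))^{-1}$. These formulas imply the bounds on $Y$. A change of variables yields
$$
\int\zeta\,e(v^y)=\int\zeta(x+Y)\Big(\frac\varepsilon2|(I+DY)^{-T}\nabla v|^2+\frac1\varepsilon F(v)\Big)\det(I+DY)\,dx .
$$
Expand the integrand in $(Y,DY)$ and replace $Y$ by $y$ in the linear part. The result is
$$
\zeta e(v)+e(v)\,y\cdot\nabla\zeta+\zeta\,\mathsf T(v):Dy+O\big(|\zeta|_2|y|_2^2\,e(v)\big).
$$
The two middle terms add up to $\mathsf T(v):D(\zeta y)+\varepsilon(y\cdot\nabla v)(\nabla\zeta\cdot\nabla v)$. ∎

Fix an integer $m>d/2+2$; for $d=2,3$ one can take $m=4$. Given a length $\delta\in(0,1]$, equip $H^m(\Omega;\mathbb R^d)$ with
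$$
\langle y,b\rangle=\int\big(D^my:D^mb+\delta^{-2m}y\cdot b\big),\qquad |||y|||^2=\langle y,y\rangle .
$$

**Lemma 2.2.** *There is $C_S=C_S(d,m)$ such that $|y|_2^2\le C_S\,\delta\,|||y|||^2$ and $\|y\|_{H^{m-1}}\le C_S\,\delta\,|||y|||$.*

*Proof.* Expand $y$ in a Fourier series and use
$$
\sum_{j\in\mathbb Z^d}\frac{(1+|j|)^4}{|j|^{2m}+\delta^{-2m}}\le C\delta^{2m-4-d}\le C\delta,\qquad \sup_{j\in\mathbb Z^d}\frac{(1+|j|)^{2m-2}}{|j|^{2m}+\delta^{-2m}}\le C\delta^2. \qquad ∎
$$

The last lemma is needed only in Section 5. It is a periodic version of an estimate of Chen [6] for the discrepancy $P(v)=\frac\varepsilon2|\nabla v|^2-\frac1\varepsilon F(v)$. We include a proof in Appendix A.

**Lemma 2.3.** *For each $\eta>0$ there is $M_\eta$, independent of $\varepsilon$, such that*
$$
\int P(v)_+\le\eta E(v)+M_\eta\,\varepsilon^2\|g(v)\|_\varepsilon^2\qquad\text{for all }v\in\mathcal X\cap H^2 .
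$$

## 3. The relaxation–transport scheme

From now on, $u^0\in\mathcal X$ and $E(u^0)\le E_0$, where $E_0>0$ is fixed. We choose stabilizing constants
$$
\kappa\ge4L,\qquad \Lambda\ge4C_dC_SE_0. \tag{3.1}
$$
Generic constants $C$ may depend on $d,m,F,E_0,\kappa,\Lambda$. Unless stated otherwise, they do not depend on $\varepsilon$, $\tau$, $\delta$ or $n$.

Let $t_n=n\tau$, and split the step size as
$$
\tau_1=\frac{\tau}{1+\kappa\tau/\varepsilon^2}\le\frac{\varepsilon^2}\kappa,\qquad \tau_2=\tau-\tau_1 .
$$
For $w\in\mathcal X$ with normal direction $\nu$, define the nonnegative symmetric form
$$
a_w(y,b)=(y\cdot\nabla w,\,b\cdot\nabla w)_\varepsilon+\delta^2\varepsilon\int|\nabla w|^2(\nu\cdot Dy\,\nu)(\nu\cdot Db\,\nu).
$$
Given $u^n$, the RT scheme computes $w^n\in H^1(\Omega)$, $y^n\in H^m(\Omega;\mathbb R^d)$ and $u^{n+1}$ successively from
$$
\frac{w^n-u^n}\tau+\frac\kappa{\varepsilon^2}(w^n-u^n)=\Delta w^n+\frac{f(u^n)+f'(u^n)(w^n-u^n)}{\varepsilon^2}, \tag{3.2a}
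$$
$$
\frac1{\tau_2}a_{w^n}(y^n,b)+\Lambda\langle y^n,b\rangle=-\int\mathsf T(w^n):Db\qquad\forall\,b\in H^m(\Omega;\mathbb R^d), \tag{3.2b}
$$
$$
u^{n+1}(x)=w^n(x-y^n(x)). \tag{3.2c}
$$

The left-hand side of (3.2a) equals $(w^n-u^n)/\tau_1$, so this *relaxation step* advances time only by $\tau_1$. The *transport step* (3.2b)–(3.2c) covers the remaining time $\tau_2$. By (2.3), $y^n$ is a regularized least-squares solution of $-y\cdot\nabla w^n=\tau_2\,g(w^n)$. The second term of $a_w$ penalizes stretching of the transition layer. We use it to obtain the rate $\tau$ rather than $\sqrt\tau$.

### 3.1. Energy dissipation and MBP

Put $q^n=w^n-u^n$ and
$$
\mathcal D_n=\frac1{\tau_1}\|q^n\|_\varepsilon^2+\|\nabla q^n\|_\varepsilon^2+\frac1{\tau_2}a_{w^n}(y^n,y^n)+\Lambda|||y^n|||^2 .
$$
In proofs concerning a single step, we drop the index $n$ from $u^n,w^n,q^n,y^n$.

**Theorem 3.1** (Energy dissipation and MBP of RT). *For all $\tau>0$ and $\varepsilon,\delta\in(0,1]$, the linear problems (3.2a) and (3.2b) are uniquely solvable, and for every $n\ge0$,*
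$$
|w^n|\le\beta,\qquad|u^{n+1}|\le\beta,\qquad E(u^{n+1})+\tfrac38\mathcal D_n\le E(u^n).
$$
*Moreover, $E(w^n)\le E(u^n)$, $|y^n|_2\le\frac14$ and $\sum_n\mathcal D_n\le3E_0$.*

*Proof.* Suppose that $u=u^n\in\mathcal X$ and $E(u)\le E_0$. Equation (3.2a) reads
$$
cw-\varepsilon^2\Delta w=cu+f(u),\qquad c=\varepsilon^2/\tau_1-f'(u)\ge3L .
$$
It has a unique solution, which lies in $H^2$. Since $|f(u)|\le L(\beta-|u|)$, we have $|cu+f(u)|\le c\beta$. Testing with $(w-\beta)_+$ and $(-w-\beta)_+$ gives $|w|\le\beta$.

Equation (3.2a) also says that
$$
g(w)=\frac q{\tau_1}+r,\qquad \varepsilon^2|r|=|f(w)-f(u)-f'(u)q|\le\min\{2L|q|,\,Cq^2\}. \tag{3.3}
$$
Because $L\varepsilon^{-2}\le1/(4\tau_1)$, we have $|r|\le|q|/(2\tau_1)$. Inserting this into (2.2), we obtain for $\zeta\ge0$
$$
\int\zeta\,(e(w)-e(u))+\varepsilon\int\zeta\Big(\frac{3q^2}{8\tau_1}+\frac{|\nabla q|^2}2\Big)\le-(q,\nabla\zeta\cdot\nabla w)_\varepsilon. \tag{3.4}
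$$
In particular, $E(w)\le E(u)\le E_0$.

The Lax–Milgram lemma applies to (3.2b). The choice $b=y$ gives
$$
\frac1{\tau_2}a_w(y,y)+\Lambda|||y|||^2=-\int\mathsf T(w):Dy\le C_dE_0|y|_2 .
$$
By Lemma 2.2 and (3.1), $|y|_2^2\le C_SC_dE_0|y|_2/\Lambda\le|y|_2/4$. Hence $|y|_2\le\frac14$ and $u^{n+1}=w^y\in\mathcal X$. Now (2.4) with $\zeta=1$ yields
$$
E(u^{n+1})-E(w)\le\int\mathsf T(w):Dy+C_dC_SE_0|||y|||^2\le-\frac1{\tau_2}a_w(y,y)-\frac34\Lambda|||y|||^2 .
$$
Adding (3.4) with $\zeta=1$ proves the energy inequality. Induction and summation over $n$ complete the proof. ∎

From (3.3) we also record
$$
\|g(w^n)\|_\varepsilon^2\le\frac9{4\tau_1^2}\|q^n\|_\varepsilon^2\le\frac{9\mathcal D_n}{4\tau_1}. \tag{3.5}
$$

### 3.2. Bounds on the increments

**Corollary 3.2.** *For every $n$, we have $\|e(w^n)-e(u^n)\|_{L^1}\le C\sqrt{\mathcal D_n}$ and*
$$
\|\psi(w^n)-\psi(u^n)\|_{L^1}+\|\psi(u^{n+1})-\psi(w^n)\|_{L^1}\le C\big(\sqrt{\tau\mathcal D_n}+\delta\mathcal D_n\big).
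$$

*Proof.* We have $\|\nabla q\|_\varepsilon+\varepsilon^{-1}\|q\|_\varepsilon\le C\sqrt{\mathcal D_n}\le C$. Since $2e(v)=\varepsilon|\nabla v|^2+\sigma(v)^2/\varepsilon$ and $\sigma$ is Lipschitz, the first claim follows from the Cauchy–Schwarz inequality. The bound on $\psi(w)-\psi(u)$ follows from (2.1).

For the transport step, integrate $\nabla\psi(w)$ along $x_s=x-sy(x)$, $0\le s\le1$. The maps $x\mapsto x_s$ have Jacobians bounded from below, and $|y(x)-y(x_s)|\le|y|_1^2$. Thus
$$
\|\psi(w^y)-\psi(w)\|_{L^1}\le C\int\sigma(w)|y\cdot\nabla w|+C|y|_1^2\le C\sqrt{a_w(y,y)}+C\delta\,|||y|||^2 . \qquad ∎
$$

*Remark 3.1.* Without the transport step, the interface freezes. Suppose that a sequence $v^n\in\mathcal X$ satisfies $E(v^0)\le E_0$ and
$$
E(v^{n+1})+c\,\varepsilon^{-2}\|v^{n+1}-v^n\|_\varepsilon^2\le E(v^n)
$$
with a fixed $c>0$. This holds, for every $\tau$, for the iteration of (3.2a) alone and for the first-order stabilized IMEX and ETD schemes. The latter is the first-order scheme of [24] with a constant auxiliary function, and the inequality follows from the proof of [24, Theorem 3.1]. Summing (2.1) gives
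$$
\|\psi(v^n)-\psi(v^0)\|_{L^1}\le C\varepsilon\sqrt n .
$$
If $\tau/\varepsilon^2\to\infty$, these schemes therefore leave the interface at rest on bounded time intervals. This argument is a variant of the slow-motion estimate in [11].

## 4. Temporal error analysis

Let $u_\varepsilon$ be the solution of (1.1) with initial value $u^0$, and fix $T>0$.

### 4.1. Fixed interface width

**Theorem 4.1** (Error estimate of RT for fixed $\varepsilon$). *Let $u^0$ be smooth and $\varepsilon\in[\varepsilon_0,1]$ with $\varepsilon_0>0$. Then*
$$
\|u^n-u_\varepsilon(t_n)\|\le C\tau,\qquad t_n\le T,
$$
*where $C$ depends also on $T$, $\varepsilon_0$ and a bound for $|u^0|_4$, but not on $\tau$ or $\delta$.*

*Proof.* Constants in this proof have the stated dependence. By the MBP we may assume that $\tau$ is small, so that $\tau_1\ge\tau/2$ and $\tau_2\le C\tau^2$. The maximum principle for the differentiated equation bounds $\partial_tu_\varepsilon$ and $\partial_t^2u_\varepsilon$ on $[0,T]$.

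Put $\theta^n=u^n-u_\varepsilon(t_n)$ and $\tilde\theta=w-u_\varepsilon(t_n+\tau_1)$. Then (3.2a) gives
$$
\|\tilde\theta-\tau_1\Delta\tilde\theta-\theta^n\|\le C\tau(\|\theta^n\|+\|q\|+\tau),\qquad\|q\|\le\|\tilde\theta\|+\|\theta^n\|+C\tau .
$$
Hence $\|\tilde\theta\|\le(1+C\tau)\|\theta^n\|+C\tau^2$. By (3.5) and $\|D^2w\|=\|\Delta w\|$,
$$
\tau\|g(w)\|+\tau\|D^2w\|\le C(\|\theta^n\|+\tau).
$$
Taking $b=y$ in (3.2b) and using (2.3) and (3.5), we find
$$
\|y\cdot\nabla w\|\le\tau_2\|g(w)\|,\qquad\Lambda|||y|||^2\le\tau_2\|g(w)\|_\varepsilon^2\le C\tau\mathcal D_n .
$$
Taylor's formula now gives
$$
\|u^{n+1}-w\|\le\|y\cdot\nabla w\|+C|y|_0^2\|D^2w\|\le C(\tau+\mathcal D_n)(\|\theta^n\|+\tau).
$$
Since $\|u_\varepsilon(t_{n+1})-u_\varepsilon(t_n+\tau_1)\|\le C\tau^2$, we conclude that
$$
\|\theta^{n+1}\|+\tau\le(1+C\tau+C\mathcal D_n)(\|\theta^n\|+\tau).
$$
The claim follows from $\theta^0=0$ and $\sum_n\mathcal D_n\le3E_0$. ∎

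### 4.2. Estimates uniform in the interface width

Let $\Gamma(t)$, $0\le t\le T$, be a smooth mean curvature flow of closed embedded hypersurfaces bounding open subsets of $\Omega$. Let $\rho(\cdot,t)$ be the signed distance to $\Gamma(t)$, positive inside. It is smooth on $\{|\rho|<2r_0\}$ for some $r_0>0$, and $\rho_t=\Delta\rho$ on $\Gamma(t)$. Put $\mathbf n=\nabla\rho$ and $\bar u=\beta\operatorname{sgn}\rho$. In this subsection, constants may also depend on the flow and on $T$.

Choose a smooth, odd, nondecreasing function $\alpha$ with $\alpha'(0)>0$ and $\alpha=\pi/2$ on $[r_0,\infty)$. The fields
$$
\xi=\cos\alpha(\rho)\,\nabla\rho,\qquad\omega=\sin\alpha(\rho)
$$
are smooth on $\Omega\times[0,T]$, with $\xi=0$ where $|\rho|\ge r_0$. They satisfy $|\xi|^2+\omega^2=1$ and $|\rho|\le C|\omega|$. With this choice, the relative energy of [18] is a square:
$$
\mathcal E(v,t)=E(v)-\int\xi\cdot\nabla\psi(v)=\frac12\|S\|^2,\qquad S=\varepsilon^{-1/2}\big(\varepsilon\nabla v-\sigma(v)\xi,\ \sigma(v)\omega\big). \tag{4.1}
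$$
Note that $\mathcal E(v,t)=E(v)+\int\psi(v)\operatorname{div}\xi\le2E(v)$.

With $A_1=\sqrt\varepsilon|\nabla v|$, $A_2=\sigma(v)/\sqrt\varepsilon$ and $s=1-\xi\cdot\nu\in[0,2]$, we have $|S|^2=(A_1-A_2)^2+2A_1A_2s$. Therefore
$$
e(v)\big(\omega^2+|\nu-\xi|^2\big)=(A_1^2+A_2^2)s\le2|S|^2. \tag{4.2}
$$
We shall also use the divergence theorem in the form
$$
c_0\int_{\Gamma(t)}Z\cdot\mathbf n=\int Z\cdot\nabla\psi(v)+\int\big(\psi(v)-\psi(\bar u(t))\big)\operatorname{div}Z,\qquad Z\in C^1(\Omega;\mathbb R^d). \tag{4.3}
$$

**Lemma 4.2.** *There is $c_*>0$ such that, if $v\in\mathcal X$, $E(v)\le E_0$ and $\|\psi(v)-\psi(\bar u(t))\|_{L^1}\le c_*$, then*
$$
\|v-\bar u(t)\|_{L^1}\le C\big(\varepsilon+\sqrt{\mathcal E(v,t)}\big).
$$

*Proof.* Let $O$ be a component of $\{\rho(\cdot,t)>0\}$; the other phase is treated in the same way. Uniformly in $t$,
$$
\inf_{c\in\mathbb R}\int_O|h-c|\le C\int_O\rho\,|\nabla h|,\qquad h\in W^{1,1}(O).
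$$
Indeed, apply $\int_0^r|h-c|\,ds\le r|h(r)-c|+\int_0^rs|h'|\,ds$ along the normals, average over $r\in(r_0/2,r_0)$, and use the Poincaré inequality on $O\cap\{\rho>r_0/2\}$.

If $c_*$ is small, $h=(-\psi(v))_+$ vanishes on at least half of $O$. Then (4.2) gives
$$
\int_Oh\le C\int|\omega|\,e(v)\le C\sqrt{\mathcal E}.
$$
Moreover,
$$
\int\sigma(v)\le\Big(\int\frac{\sigma(v)^2}\varepsilon(\varepsilon^2+\omega^2)\Big)^{1/2}\Big(\int\frac\varepsilon{\varepsilon^2+\omega^2}\Big)^{1/2}\le C(\varepsilon+\sqrt{\mathcal E}).
$$
The pointwise inequality $\beta-v\le C(\sigma(v)+h)$ finishes the proof. ∎

We call a bounded family $B(t)\in C^2(\Omega;\mathbb R^d)$, $0\le t\le T$, an *admissible velocity* if
$$
\mathbf n\cdot B=-\rho_t,\qquad\mathbf n\cdot DB\,\mathbf n=0\qquad\text{on }\Gamma(t). \tag{4.4}
$$
An example is $B=-\rho_t\xi$. Constants that depend also on $\sup_t|B(t)|_2$ are denoted by $C_B$; constants denoted by $C$ do not depend on $B$.

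By (4.4) and $|\nabla\rho|=1$, the function $G=\rho_t+B\cdot\nabla\rho$ vanishes on $\Gamma(t)$ together with its gradient. It follows that
$$
|\xi_t+(B\cdot\nabla)\xi+DB^T\xi|+|\omega_t+B\cdot\nabla\omega|+|\operatorname{div}\xi+B\cdot\xi|+|\xi\cdot DB\,\xi|\le C_B|\omega|. \tag{4.5}
$$
Indeed, the first two expressions equal $\nabla(G\cos\alpha(\rho))$ and $G\alpha'(\rho)\cos\alpha(\rho)$, and the third equals $\Delta\rho-\rho_t=0$ on $\Gamma(t)$. So all four are Lipschitz and vanish on $\Gamma(t)$.

Define $p(v,t)=\varepsilon^{-1}\sigma(v)\operatorname{div}\xi(t)$. We have
$$
\varepsilon(p+B\cdot\nabla v)=\sigma(v)(\operatorname{div}\xi+B\cdot\xi)+B\cdot(\varepsilon\nabla v-\sigma(v)\xi).
$$
Together with (4.2) and (4.5), this gives
$$
\|p(v,t)+B\cdot\nabla v\|_\varepsilon^2+\varepsilon\int|\nabla v|^2(\nu\cdot DB\,\nu)^2\le C_B\,\mathcal E(v,t). \tag{4.6}
$$

The next lemma is the key estimate. It allows displacements much larger than $\varepsilon$.

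**Lemma 4.3.** *Let $v\in\mathcal X$ with $E(v)\le E_0$, and let $0\le t\le t+k\le T$ with $k\le1$. Suppose that $|y|_2\le\frac14$ and $k|B(t)|_2\le\frac14$, and put $z=y-kB(t)$. Then*
$$
\mathcal E(v^y,t+k)\le(1+C_Bk)\,\mathcal E(v,t)+C_Bk^3+\int\mathsf T(v):Dz-(p(v,t),z\cdot\nabla v)_\varepsilon+C|z|_2^2 .
$$

*Proof.* With $Y$ as in Lemma 2.1, a change of variables gives $\mathcal E(v^y,t+k)=\frac12\|\Sigma\|^2$, where
$$
\Sigma=\sqrt{\frac{\det(I+DY)}\varepsilon}\,\Big(\varepsilon(I+DY)^{-T}\nabla v-\sigma(v)\,\xi(x+Y,t+k),\ \ \sigma(v)\,\omega(x+Y,t+k)\Big).
$$
For fixed $x$, this is a smooth function of $(k,Y,DY)$. Its first and second derivatives are bounded by $C\sqrt{e(v)}$, uniformly in $\varepsilon$. Since $|Y-y|_1\le C|y|_2^2$,
$$
\|\Sigma-S-\mathcal L(k,y)\|\le C(k^2+|y|_2^2),
$$
where the linear part is
$$
\mathcal L(k,y)=\tfrac12(\operatorname{div}y)S+\varepsilon^{-1/2}\Big(-\varepsilon Dy^T\nabla v-\sigma(v)\big(k\xi_t+(y\cdot\nabla)\xi\big),\ \ \sigma(v)\big(k\omega_t+y\cdot\nabla\omega\big)\Big).
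$$
Write $\varepsilon\nabla v=(\varepsilon\nabla v-\sigma(v)\xi)+\sigma(v)\xi$ in this formula. Then (4.5) shows that $|\mathcal L(1,B)|\le C_B|S|$. Since $\mathcal L(k,y)=k\mathcal L(1,B)+\mathcal L(0,z)$, we obtain $\Sigma=S+\mathcal L(0,z)+R$ with
$$
\|R\|\le C_B(k\|S\|+k^2)+C|z|_2^2,\qquad\|\mathcal L(0,z)\|\le C|z|_2 .
$$
We have $\|S\|\le C$, $|z|_2\le\frac12$ and $k^2\|S\|\le k\|S\|^2+k^3$. Expanding the square therefore gives
$$
\tfrac12\|\Sigma\|^2\le(1+C_Bk)\,\mathcal E(v,t)+C_Bk^3+\int S\cdot\mathcal L(0,z)+C|z|_2^2 .
$$
Finally, $\int S\cdot\mathcal L(0,z)$ is the derivative at $s=0$ of
$$
\mathcal E(v^{sz},t)=E(v^{sz})+\int\psi(v^{sz})\operatorname{div}\xi .
$$
By (2.4), this derivative equals $\int\mathsf T(v):Dz-(p(v,t),z\cdot\nabla v)_\varepsilon$. ∎

We now treat the two parts of a step with $t_{n+1}\le T$. Put $s_n=t_n+\tau_1$.

**Lemma 4.4.** *If $\varepsilon$ is sufficiently small, then for all $\tau>0$,*
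$$
\mathcal E(w^n,s_n)\le(1+C\tau_1)\,\mathcal E(u^n,t_n)+C\tau_1\varepsilon^2 .
$$

*Proof.* We use $B=-\rho_t\xi$ at time $t_n$, so that $C_B\le C$. Write $k=\tau_1\le\varepsilon^2/\kappa$, $\mathcal E=\mathcal E(u,t_n)$ and $p_0=p(u,t_n)$. We compare $w$ with $\hat u=u^{kB}$. Lemma 4.3 with $z=0$ gives
$$
\mathcal E(\hat u,s_n)\le(1+Ck)\mathcal E+Ck^3. \tag{4.7}
$$

Let $x_s=x-sB(x)$. The function $\vartheta=\hat u-u-kp_0$ is the integral over $s\in(0,k)$ of
$$
\big(B(x_s)-B(x)\big)\cdot\nabla u(x_s)-(B\cdot\nabla u+p_0)(x_s)+\big(p_0(x_s)-p_0(x)\big).
$$
We have $\|p_0\|_\varepsilon\le C$, $\|\nabla p_0\|_\varepsilon\le C/\varepsilon$ and $|p_0|\le C/\varepsilon$. With (4.6), this yields
$$
\|\vartheta\|_\varepsilon\le Ck\big(k+\sqrt{\mathcal E}+k/\varepsilon\big)\le Ck(\sqrt{\mathcal E}+\varepsilon).
$$

Put $\chi=w-\hat u$, so that $q=\chi+\vartheta+kp_0$. By (3.3),
$$
\varepsilon^2|r|\le\big(|\chi+\vartheta|+k|p_0|\big)\min\{2L,C|q|\}\le2L|\chi+\vartheta|+C\varepsilon|q| .
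$$
Furthermore,
$$
\|p(w,s_n)-p_0\|_\varepsilon\le C\varepsilon^{-1}\|q\|_\varepsilon+Ck,\qquad\varepsilon^{-1}\|q\|_\varepsilon\le C\varepsilon\big(\|\chi\|_\varepsilon/k+1\big).
$$
By (3.3) again, $g(w)-p(w,s_n)=\chi/k+R$ with $R=\vartheta/k+r+p_0-p(w,s_n)$. Since $2L\varepsilon^{-2}\le1/(2k)$, the preceding bounds give
$$
\|R\|_\varepsilon\le\big(\tfrac12+C\varepsilon\big)\|\chi\|_\varepsilon/k+C(\sqrt{\mathcal E}+\varepsilon).
$$
Using (2.2) with $\zeta=1$ and Taylor's formula for $\psi$, we arrive at
$$
\begin{aligned}
\mathcal E(w,s_n)-\mathcal E(\hat u,s_n)&\le-(g(w)-p(w,s_n),\chi)_\varepsilon+\Big(\frac L{2\varepsilon^2}+\frac C\varepsilon\Big)\|\chi\|_\varepsilon^2\\
&\le-\Big(\frac38-C\varepsilon\Big)\frac{\|\chi\|_\varepsilon^2}k+C(\sqrt{\mathcal E}+\varepsilon)\|\chi\|_\varepsilon .
\end{aligned}
$$
For small $\varepsilon$, the right-hand side is at most $Ck(\mathcal E+\varepsilon^2)$. Adding (4.7) proves the lemma. ∎

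**Lemma 4.5.** *There is $\delta_1>0$, independent of $B$, such that the following holds for $\delta\le\delta_1$. Let $B$ be an admissible velocity, $\tau\le1$, $\tau|B(s_n)|_2\le\frac14$ and $z=y^n-\tau_2B(s_n)$. Then*
$$
\mathcal E(u^{n+1},t_{n+1})\le(1+C_B\tau_2)\,\mathcal E(w^n,s_n)+C_B\tau_2^3+J_n,
$$
*where*
$$
J_n=-\frac1{2\tau_2}a_{w^n}(z,z)-\frac\Lambda2|||z|||^2-\tau_2\Lambda\langle B(s_n),z\rangle .
$$

*Proof.* Apply Lemma 4.3 with $v=w$, $t=s_n$ and $k=\tau_2$. Equation (3.2b) with $b=z$ gives
$$
\int\mathsf T(w):Dz=-\frac1ka_w(z,z)-a_w(B,z)-\Lambda|||z|||^2-k\Lambda\langle B,z\rangle .
$$
By (4.6) and the Cauchy–Schwarz inequality,
$$
|a_w(B,z)+(p(w,s_n),z\cdot\nabla w)_\varepsilon|\le C_B\sqrt{\mathcal E(w,s_n)\,a_w(z,z)}\le\frac{a_w(z,z)}{2k}+C_Bk\,\mathcal E(w,s_n).
$$
The last term in Lemma 4.3 is at most $CC_S\delta|||z|||^2$. This is at most $\frac\Lambda2|||z|||^2$ for small $\delta$, since $C$ does not depend on $B$. ∎

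For a general admissible velocity, $J_n$ is only bounded by a multiple of $\tau^2$. To gain another power of $\tau$, we use the admissible velocity of least norm. Its properties are proved in Appendix B.

**Lemma 4.6.** *For each $\delta\in(0,1]$, there are an admissible velocity $B(t)$ and functions $\lambda_0(t),\lambda_1(t)$, bounded on $[0,T]$ in $H^m$ and in $C^1(\Omega)$ respectively, such that*
$$
\langle B(t),z\rangle=\int_{\Gamma(t)}\big(\lambda_0\,\mathbf n\cdot z+\lambda_1\,\mathbf n\cdot Dz\,\mathbf n\big)\qquad\forall\,z\in H^m(\Omega;\mathbb R^d).
$$
*The bounds may depend on $\delta$.*

We call the initial value *well prepared* if, for a fixed $C_0$,
$$
\mathcal E(u^0,0)\le C_0\varepsilon^2,\qquad\|u^0-\bar u(0)\|_{L^1}\le C_0\varepsilon. \tag{4.8}
$$
The standard example is $u^0=Q(\tilde\rho/\varepsilon)$. Here $Q'=\sigma(Q)$ with $Q(0)=0$, and $\tilde\rho$ is a smooth function that has the sign of $\rho(\cdot,0)$ and equals it near $\Gamma(0)$. In this case $|S|\le C\varepsilon^{-1/2}|\tilde\rho|\,Q'(\tilde\rho/\varepsilon)$, and (4.8) follows from the exponential decay of $Q'$.

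**Theorem 4.7** (Error estimate of RT uniform in $\varepsilon$). *Assume (4.8). There are constants $\delta_0>0$ and $C$, and for each $\delta\le\delta_0$ a constant $C_\delta$, such that for all $\varepsilon\in(0,1]$, all $\tau>0$ and all $t_n\le T$,*
$$
\|u^n-\bar u(t_n)\|_{L^1}+\big|E(u^n)-c_0\mathcal H^{d-1}(\Gamma(t_n))\big|\le\min\big\{C_\delta(\varepsilon+\tau),\ C(\varepsilon+\delta^{-m}\sqrt\tau)\big\}.
$$
*If $u^0$ is smooth, the same bound holds for $\|u^n-u_\varepsilon(t_n)\|_{L^1}$. The constants may depend on $C_0$, but not on $\varepsilon$ or $\tau$.*

*Proof.* The left-hand side is bounded by Theorem 3.1. For either estimate, we may therefore assume that $h=\varepsilon+\delta^{-m}\sqrt\tau$ is small.

We begin with the second estimate. Take $B=-\rho_t\xi$ in Lemma 4.5. Since $|||B|||\le C\delta^{-m}$, we have $J_n\le C\delta^{-2m}\tau^2$. Lemmas 4.4 and 4.5 and the discrete Gronwall inequality give
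$$
\mathcal E(u^n,t_n)\le Ch^2\quad(t_n\le T),\qquad\mathcal E(w^n,s_n)\le Ch^2\quad(t_{n+1}\le T).
$$

We check the hypothesis of Lemma 4.2 by induction along the sequence $(u^0,t_0),(w^0,s_0),(u^1,t_1),\dots$. It holds for the first pair by (4.8). If it holds for one pair, that pair has $L^1$ error at most $Ch$. By Corollary 3.2, the next pair $(v,t)$ then satisfies
$$
\|\psi(v)-\psi(\bar u(t))\|_{L^1}\le Ch+C(\sqrt\tau+\delta)+C\tau\le c_*,
$$
provided that $h$ and $\delta_0\le\delta_1$ are small. Thus all pairs satisfy the hypothesis and have $L^1$ error at most $Ch$.

For the first estimate, fix $\delta\le\delta_0$ and take $B$ from Lemma 4.6. We may assume that $\tau$ is small in terms of $\delta$. Apply (4.3) with $v=w$, $t=s_n$ and $Z=\lambda_0z+\lambda_1Dz\,\xi$. Its left-hand side is $c_0\langle B,z\rangle$. We have $|\operatorname{div}Z|\le C_\delta|z|_2$ and
$$
Z\cdot\nabla\psi(w)=\sigma(w)|\nabla w|\big(\lambda_0\,\nu\cdot z+\lambda_1\,\nu\cdot Dz\,\nu+\lambda_1\,\nu\cdot Dz\,(\xi-\nu)\big).
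$$
The first two terms are controlled by $a_w(z,z)$, and the third by (4.2). Hence
$$
|\langle B,z\rangle|\le C_\delta\sqrt{a_w(z,z)}+C_\delta\Big(\sqrt{\mathcal E(w,s_n)}+\|w-\bar u(s_n)\|_{L^1}\Big)|z|_2 .
$$
By the first part of the proof, the bracket is at most $Ch$. Young's inequality yields
$$
J_n\le C_\delta(\tau^3+\tau^2h^2)\le C_\delta\,\tau(\tau^2+\varepsilon^2).
$$
Lemmas 4.4 and 4.5 now give $\mathcal E(u^n,t_n)\le C_\delta(\varepsilon^2+\tau^2)$, and Lemma 4.2 gives the $L^1$ bound.

In both cases, the bound on the energy follows from (4.1) and from (4.3) with $Z=\xi$.

Finally, let $u^0$ be smooth. Sending $\tau\to0$ in the second estimate and using Theorem 4.1, we obtain $\|u_\varepsilon(t)-\bar u(t)\|_{L^1}\le C\varepsilon$, in agreement with [18]. The last assertion follows from the triangle inequality. ∎

*Remark 4.1.* The threshold $\delta_0$ depends on the geometry of the flow, but not on $\varepsilon$ or $\tau$. For fixed $\delta\le\delta_0$ and the data $Q(\tilde\rho/\varepsilon)$, Theorems 4.1 and 4.7 together show that the error tends to zero with $\tau$, uniformly in $\varepsilon\in(0,1]$.

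## 5. Convergence through singularities

We now drop the smoothness assumption on the interface and let $\delta$ tend to zero with $\tau$. We require only that
$$
\gamma:=\delta+\delta^{-m}\sqrt\tau\to0, \tag{5.1}
$$
which holds, for example, for $\delta=\tau^{1/(2m+2)}$. This condition does not involve $\varepsilon$.

### 5.1. A local energy inequality

**Lemma 5.1.** *For every nonnegative $\zeta\in C^{m+1}(\Omega)$,*
$$
\int\zeta\,(e(u^{n+1})-e(u^n))\le-\tau\int\mathsf T(w^n):D^2\zeta+C|\zeta|_{m+1}\,\gamma\,(\tau+\mathcal D_n).
$$

*Proof.* Normalize $|\zeta|_{m+1}=1$. Equation (3.2a) and the MBP give $|\Delta w|\le C/\tau_1$. The interior gradient estimate on balls of radius $\sqrt{\tau_1}$ then gives $|\nabla w|\le C\tau_1^{-1/2}$. Insert $q=\tau_1(g(w)-r)$ into the right-hand side of (3.4). By (2.3) and (3.3),
$$
\int\zeta\,(e(w)-e(u))+\tau_1\int\mathsf T(w):D^2\zeta\le\tau_1(r,\nabla\zeta\cdot\nabla w)_\varepsilon\le C\frac{\sqrt{\tau_1}}{\varepsilon^2}\|q\|_\varepsilon^2\le C\sqrt\tau\,\mathcal D_n .
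$$

For the transport step, (2.4) and Lemma 2.2 give
$$
\int\zeta\,(e(u^{n+1})-e(w))\le\int\mathsf T(w):D(\zeta y)+(y\cdot\nabla w,\nabla\zeta\cdot\nabla w)_\varepsilon+C\delta\mathcal D_n .
$$
We estimate the first two terms on the right with (3.2b).

First take $b=\zeta y$. Since $\nu\cdot D(\zeta y)\nu=\zeta\,\nu\cdot Dy\,\nu+(\nu\cdot y)(\nu\cdot\nabla\zeta)$ and $\zeta\ge0$, we have $a_w(y,\zeta y)\ge-C\delta\,a_w(y,y)$. The Leibniz rule and Lemma 2.2 give
$$
\langle y,\zeta y\rangle\ge-C\|D^my\|\,\|y\|_{H^{m-1}}\ge-C\delta|||y|||^2 .
$$
Hence $\int\mathsf T(w):D(\zeta y)\le C\delta\mathcal D_n$.

Next take $b=\tau_2\nabla\zeta$. Since $|||\nabla\zeta|||\le C\delta^{-m}$,
$$
\Big|(y\cdot\nabla w,\nabla\zeta\cdot\nabla w)_\varepsilon+\tau_2\int\mathsf T(w):D^2\zeta\Big|\le C\delta\sqrt{a_w(y,y)}+C\tau_2\delta^{-m}|||y|||\le C\gamma\sqrt{\tau\mathcal D_n}.
$$
Adding these estimates and using $\tau_1+\tau_2=\tau$ proves the lemma. ∎

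### 5.2. Convergence to the level-set flow

Given $\varphi_0\in C(\Omega)$, the level-set equation
$$
\varphi_t=\Delta\varphi-\frac{\nabla\varphi\cdot D^2\varphi\,\nabla\varphi}{|\nabla\varphi|^2},\qquad\varphi(\cdot,0)=\varphi_0, \tag{5.2}
$$
has a unique bounded continuous viscosity solution $\varphi$. We use the following standard facts; see [7, 16, 21] for the first two and [4] for the third.

1. For every continuous $\Theta:\mathbb R\to\mathbb R$, the function $\Theta(\varphi)$ is the solution with initial value $\Theta(\varphi_0)$.
2. A bounded upper semicontinuous subsolution that lies below a solution at $t=0$ does so for all $t$.
3. Where a test function has zero spatial gradient, the subsolution inequality only needs to be checked when its spatial Hessian also vanishes. It then requires the time derivative of the test function to be nonpositive.

We consider initial values $u^0_\varepsilon\in\mathcal X$ with $E(u_\varepsilon^0)\le E_0$ such that, for every compact $A\subset\{\varphi_0\ne0\}$,
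$$
\int_A\big(e(u_\varepsilon^0)+|u_\varepsilon^0-\beta\operatorname{sgn}\varphi_0|\big)\to0\qquad\text{as }\varepsilon\to0. \tag{5.3}
$$

**Theorem 5.2** (Sharp interface limit of RT). *Assume (5.3). Let $(\varepsilon_j,\tau_j,\delta_j)$ be any sequence with $\varepsilon_j\to0$ that satisfies (5.1). Let $U_j(t)=u^n$ for $t\in[t_n,t_{n+1})$ be the corresponding numerical solutions. Then every subsequence of $(U_j)$ has a further subsequence that converges in $L^1(\Omega)$, locally uniformly in $t$, to some $u_*\in C([0,\infty);L^1(\Omega))$. Every such limit satisfies, for every $t\ge0$,*
$$
u_*(t)=\beta\operatorname{sgn}\varphi(t)\qquad\text{a.e. on }\{\varphi(t)\ne0\}.
$$

*Proof.* *Step 1: compactness.* The functions $\psi(U_j(t))$ are bounded in $W^{1,1}(\Omega)$. By Corollary 3.2,
$$
\|\psi(U_j(t))-\psi(U_j(s))\|_{L^1}\le C\big(\sqrt{|t-s|+\tau_j}+\delta_j\big).
$$
The Arzelà–Ascoli argument and the uniform continuity of $\psi^{-1}$ give the asserted compactness. Since $\int F(U_j)\le\varepsilon_jE_0$, the limit $u_*$ takes only the values $\pm\beta$.

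After passing to a further subsequence, $e(U_j)\,dx\,dt$ converges weakly-$*$ to a Radon measure $\mu$ on $\Omega\times[0,\infty)$. By Corollary 3.2, the same limit is obtained when $u^n$ is replaced by $w^n$. Put $K=\operatorname{supp}\mu$.

*Step 2: the limiting inequality.* For a symmetric matrix $X$, let
$$
\mathcal F(X)=\operatorname{tr}X-\lambda_{\max}(X)_+=\min_{|a|\le1}(I-a\otimes a):X .
$$
This function is continuous, nondecreasing and positively homogeneous. Since $\varepsilon|\nabla w|^2=e(w)+P(w)$,
$$
-\mathsf T(w):X\le-e(w)\mathcal F(X)+|X|\,P(w)_+ .
$$
By (3.5) and the definition of $\tau_1$,
$$
\sum_n\tau\varepsilon^2\|g(w^n)\|_\varepsilon^2\le C\varepsilon^2\tau/\tau_1=C(\varepsilon^2+\kappa\tau)\to0 .
$$
Lemma 2.3 therefore shows that $\sum_{t_n\le T}\tau\int P(w^n)_+\to0$ for each $T$.

Let $0\le\zeta\in C_c^{m+1}(\Omega\times[0,\infty))$, with $\zeta(\cdot,0)$ supported in $\{\varphi_0\ne0\}$. Apply Lemma 5.1 to $\zeta(\cdot,t_{n+1})$, sum by parts in $n$, and use (5.1) and (5.3). In the limit we obtain
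$$
\int\big(\zeta_t-\mathcal F(D^2\zeta)\big)\,d\mu\ge0. \tag{5.4}
$$

*Step 3: the initial time.* If $\varphi_0(x_0)\ne0$, take
$$
\zeta=e^{-t}\big(R^2-|x-x_0|^2-2dt\big)_+^{m+2}
$$
with $R$ small. Since $\mathcal F(-2I)=-2d$, monotonicity gives $\zeta_t-\mathcal F(D^2\zeta)\le-\zeta$. By (5.4), $\int\zeta\,d\mu=0$. Hence $(x_0,0)\notin K$.

*Step 4: the indicator $1_K$ is a subsolution of (5.2).* Suppose that $1_K+h$ has a local maximum at $(x_0,t_0)$, where $h\in C^2$ and $t_0>0$. If $(x_0,t_0)\notin K$, then $h_t$ and $\nabla h$ vanish there and nothing needs to be proved.

Let $(x_0,t_0)\in K$, and normalize $h(x_0,t_0)=0$. We claim that
$$
h_t\ge\mathcal F(D^2h+N\,\nabla h\otimes\nabla h)\quad\text{at }(x_0,t_0),\qquad\text{for every }N>0. \tag{5.5}
$$
We may assume that $h$ is a polynomial and that the local maximum of $h|_K$ is strict. Indeed, we can replace $h$ by its quadratic Taylor polynomial minus $\theta(|x-x_0|^2+|t-t_0|^2)$, and let $\theta\downarrow0$ at the end.

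In (5.4), take $\zeta=\chi\,(h+\eta)_+^{m+2}$, where $\chi\ge0$ is a smooth cut-off with small support that equals one near $(x_0,t_0)$. As $\eta\downarrow0$, the set $K\cap\operatorname{supp}\chi\cap\{h\ge-\eta\}$ shrinks to $(x_0,t_0)$. So for small $\eta$, no derivative of $\chi$ contributes to (5.4). Since $\mu(\{\zeta>0\})>0$, there is a point of $K\cap\{\zeta>0\}$ at which $\zeta_t\ge\mathcal F(D^2\zeta)$. At that point,
$$
h_t\ge\mathcal F\Big(D^2h+\frac{m+1}{h+\eta}\nabla h\otimes\nabla h\Big),\qquad0<h+\eta\le\eta .
$$
Monotonicity and continuity of $\mathcal F$ give (5.5) as $\eta\downarrow0$.

If $\nabla h\ne0$, letting $N\to\infty$ in (5.5) gives $h_t\ge\Delta h-\nabla h\cdot D^2h\,\nabla h/|\nabla h|^2$. If $\nabla h=0$ and $D^2h=0$, then (5.5) gives $h_t\ge0$. These are the subsolution inequalities for the test function $-h$.

*Step 5: identification of the phases.* By Steps 3 and 4 and the comparison principle, $1_K\le(1-|\varphi|)_+$. Thus $K\subset\{\varphi=0\}$.

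The inequality $|\nabla\psi(U_j)|\le e(U_j)$ shows that the spatial gradient of $\psi(u_*)$ vanishes outside $K$. Since $u_*$ is continuous in time with values in $L^1$ and takes only the values $\pm\beta$, it is constant on each connected component $O$ of $\{\varphi\ne0\}\subset\Omega\times[0,\infty)$.

Each such component meets $\{t=0\}$. Otherwise, for small $\eta>0$, the continuous function $|\varphi|1_O-\eta t$ would attain a positive maximum at a point of $O$ with $t>0$. The subsolution inequality for $|\varphi|$ would then give $\eta\le0$. The value of $u_*$ on $O$ is therefore fixed by (5.3), and it equals $\beta\operatorname{sgn}\varphi$. ∎

**Corollary 5.3** (Uniform convergence of RT). *Assume (5.3), with smooth initial values such that $\sup_{\varepsilon\ge\varepsilon_0}|u_\varepsilon^0|_4<\infty$ for each $\varepsilon_0>0$. Suppose that $\{\varphi=0\}$ has Lebesgue measure zero in space-time. Let $\delta=\delta(\tau)$ satisfy (5.1) as $\tau\to0$. Then, for every $T>0$,*
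$$
\lim_{\tau\to0}\ \sup_{0<\varepsilon\le1}\ \max_{t_n\le T}\|u^n-u_\varepsilon(t_n)\|_{L^1}=0 .
$$

*Proof.* The limit $u_*$ in Theorem 5.2 is now unique, because it is continuous in time and equals $\beta\operatorname{sgn}\varphi$ almost everywhere.

Suppose that the errors stay bounded away from zero along a sequence $(\varepsilon_j,\tau_j)$ with $\tau_j\to0$. Theorem 4.1 forces $\varepsilon_j\to0$, so the numerical solutions converge to $u_*$ uniformly on $[0,T]$.

By Theorem 4.1 again, we can choose $\tau_j'\le\tau_j$ so that the numerical solution with parameters $(\varepsilon_j,\tau_j',\delta(\tau_j'))$ is within $1/j$ of $u_{\varepsilon_j}$ in $L^\infty(0,T;L^1)$. Theorem 5.2 applies to this second sequence as well. Hence $u_{\varepsilon_j}\to u_*$ uniformly on $[0,T]$, which is a contradiction. ∎

*Remark 5.1.* Non-fattening is also the hypothesis under which the limit of (1.1) itself is identified in [15]. It holds for all but countably many level sets of any solution of (5.2).

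## 6. Concluding remarks

Unconditional preservation of the MBP and of the original energy law does not force a linear scheme to take $\varepsilon$-dependent time steps. When the stabilization acts on the displacement of the transition layer, it can be chosen independently of $\varepsilon$. The resulting scheme has error $O(\varepsilon+\tau)$ for smooth interfaces and converges uniformly in $\varepsilon$ through singularities that do not cause fattening.

Several questions remain open. We have not discretized in space, and we report no numerical experiments. On a fixed grid, (3.2c) requires an interpolation. A monotone interpolation keeps the MBP, but it perturbs the energy inequality. Problem (3.2b) has order $2m$ and variable coefficients, so our estimates bound the number of steps and not the cost of each step.

The first-order rate is proved for fixed $\delta$, whereas the passage through singularities uses $\delta\to0$. We do not know whether a single choice gives both. It would also be of interest to remove the term $\varepsilon$ from the bound on $u^n-u_\varepsilon(t_n)$, and to construct higher-order schemes with the same uniformity.

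## Appendix A. Proof of Lemma 2.3

Under the change of variables $x\mapsto x/\varepsilon$, all three terms of the inequality scale by the same factor. So we may take $\varepsilon=1$ on a torus of side at least one, provided that the constants do not depend on the side. We regard functions as periodic on $\mathbb R^d$.

We first regularize $v$. Let $V$ solve $(L-\Delta)V=Lv+f(v)$. The right-hand side is bounded by $L\beta$, so $|V|\le\beta$ and $\|V\|_{C^{1,1/2}(\mathbb R^d)}\le C$. Moreover,
$$
(L-\Delta)(V-v)=g(v),\qquad g(V)=L(V-v)+f(V)-f(v).
$$
Hence $\|V-v\|_{H^1}+\|g(V)\|\le C\|g(v)\|$. Since $\sigma$ is Lipschitz,
$$
E(V)\le2E(v)+C\|g(v)\|^2,\qquad\int|P(V)-P(v)|\le\eta E(v)+C_\eta\|g(v)\|^2 .
$$
It therefore suffices to prove the lemma for $V$. Fix a small $\theta>0$ and put $a=\theta\min_{|s|\le\beta-\theta}F(s)$. We consider three sets.

*The set $\{|V|>\beta-\theta\}$.* Let $\chi$ be the odd, continuous, piecewise linear function with $\chi(s)=s-\beta$ for $s\ge\beta-\theta$ and $\chi(s)=-\theta s/(\beta-\theta)$ for $|s|\le\beta-\theta$. Then $|\chi|\le C\sigma$. Also $F'\chi\ge-C\theta F$, because $F'\chi\ge0$ in fixed neighborhoods of the wells and $|\chi|\le\theta$. From
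$$
\int\big(\chi'(V)|\nabla V|^2+F'(V)\chi(V)\big)=-\int g(V)\chi(V)
$$
we obtain
$$
\int_{\{|V|>\beta-\theta\}}P(V)_+\le\int_{\{|V|>\beta-\theta\}}|\nabla V|^2\le C\theta E(V)+C\theta^{-1}\|g(V)\|^2 .
$$

*The set $\{|V|\le\beta-\theta,\ P(V)<a\}$.* Here $P(V)_+\le\theta F(V)$ by the choice of $a$.

*The set $\{P(V)\ge a\}$.* Modica's theorem [28] states that $\frac12|\nabla W|^2\le F(W)$ for every bounded entire solution of $\Delta W=F'(W)$ when $F$ is smooth and nonnegative. It applies here after extending $F$ to $\mathbb R$.

We claim that there are $R,b>0$, depending only on $a,d,F$, such that $P(V)(x)\ge a$ implies $\int_{B_R(x)}g(V)^2\ge b$. Otherwise, a sequence of translates of such functions would converge in $C^1_{\rm loc}$ to an entire solution $W$ with $|W|\le\beta$ and $P(W)(0)\ge a$. This contradicts Modica's theorem.

Integrating in $x$ gives $|\{P(V)\ge a\}|\le b^{-1}|B_R|\,\|g(V)\|^2$. Since $P(V)\le C$, the three estimates together yield
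$$
\int P(V)_+\le C\theta E(V)+C_\theta\|g(V)\|^2 .
$$
As $\theta$ is arbitrary, the lemma follows. ∎

## Appendix B. Proof of Lemma 4.6

Let $\mathcal V=H^m(\Omega;\mathbb R^d)$, $\Gamma_0=\Gamma(0)$ and $\mathcal W=H^{m-1/2}(\Gamma_0)\times H^{m-3/2}(\Gamma_0)$. Let $\Phi$ be a smooth diffeomorphism of $\Omega$ that maps $\Gamma_0$ onto $\Gamma(t)$. Define $A_\Phi:\mathcal V\to\mathcal V'$ and $R_\Phi:\mathcal V\to\mathcal W$ by
$$
\big(A_\Phi(y\circ\Phi)\big)(z\circ\Phi)=\langle y,z\rangle,\qquad R_\Phi(z\circ\Phi)=(\mathbf n\cdot z,\ \mathbf n\cdot Dz\,\mathbf n)\circ\Phi|_{\Gamma_0}.
$$
The operator $A_\Phi$ is coercive. The operator $R_\Phi$ is onto, by the trace theorem applied to fields $z=h\xi$ with scalar $h\in H^m$. Hence $R_\Phi A_\Phi^{-1}R_\Phi^*:\mathcal W'\to\mathcal W$ is coercive and invertible. Put
$$
\ell_\Phi=(R_\Phi A_\Phi^{-1}R_\Phi^*)^{-1}(-\rho_t\circ\Phi,\,0),\qquad B(t)\circ\Phi=A_\Phi^{-1}R_\Phi^*\ell_\Phi .
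$$
Then $B(t)$ satisfies (4.4), and
$$
\langle B(t),z\rangle=\ell_\Phi\big(R_\Phi(z\circ\Phi)\big)\qquad\forall\,z\in\mathcal V. \tag{B.1}
$$
Thus $B(t)$ is the unique field of least norm $|||\cdot|||$ satisfying (4.4). In particular, it does not depend on the choice of $\Phi$.

By the chain rule, $A_\Phi$ and $R_\Phi$ are differential expressions with smooth coefficients. If $\Phi$ depends smoothly on $t$ and on further parameters, then so do $A_\Phi$ and $R_\Phi$ in operator norm, and hence so does $\ell_\Phi\in\mathcal W'$. Choose a smooth family $\Phi_t$ with $\Phi_t(\Gamma_0)=\Gamma(t)$. It follows that $B(t)$ is bounded in $H^m\subset C^2$, so $B$ is admissible.

It remains to show that $\ell_{\Phi_t}$ is given by smooth densities. We use the parameter trick of [3]. Let $Z_1,\dots,Z_j$ be smooth vector fields on $\Omega$ tangent to $\Gamma_0$, and let $\Psi_s$ be the composition of their flows at times $s=(s_1,\dots,s_j)$. The diffeomorphism $\Phi_t\circ\Psi_s^{-1}$ also maps $\Gamma_0$ onto $\Gamma(t)$. By (B.1) and the surjectivity of $R_\Phi$,
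$$
\ell_{\Phi_t\circ\Psi_s^{-1}}(h)=\ell_{\Phi_t}(h\circ\Psi_s)\qquad\forall\,h\in\mathcal W .
$$
Apply $\partial_{s_1}\cdots\partial_{s_j}$ at $s=0$, with the flows composed in the appropriate order. For smooth $h$ this gives
$$
|\ell_{\Phi_t}(Z_1\cdots Z_jh)|\le C\|h\|_{\mathcal W},
$$
where $C$ depends on $\delta$ and the fields $Z_i$, but not on $t$.

So every derivative of the distribution $\ell_{\Phi_t}$ on $\Gamma_0$ is bounded in $H^{-m}(\Gamma_0)$, uniformly in $t$. By Sobolev embedding, $\ell_{\Phi_t}$ is given by a pair of densities that are bounded in $C^1(\Gamma_0)$. Transfer them to $\Gamma(t)$ by the change of variables $\Phi_t$, and extend them to $\Omega$ along the normals with a cut-off. This gives $\lambda_0(t)$ and $\lambda_1(t)$, and (B.1) becomes the asserted identity. ∎
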